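\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}
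\DeclareMathOperator{\Nm}{Nm}

\title{An Erd\H{o}s--Selfridge Theorem for Arbitrary Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every irreducible polynomial $f\in\Z[X]$ there is a constant $k_0$ such that
\[
f(x+1)f(x+2)\cdots f(x+k)
\]
is not a non-zero perfect power for any $k\ge k_0$ and any $x\ge0$. The same holds for every non-constant $f$ whose products do not telescope. The proof relies on Vojta's height inequality, a proof of which was announced in December 2026. We combine it with an incidence argument to show that a prime larger than $k^{1+\delta}$ seldom divides two of the factors when $x\le k^C$.

We also show, without Vojta's inequality, that if $f$ is irreducible and non-linear, then a positive proportion of the factors have a prime divisor of this size, uniformly for $x\le k^C$.
\end{abstract}

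\maketitle
\tableofcontents

\section{Introduction}
A classical theorem of Erd\H{o}s and Selfridge (\cite{ES75}) says that a product of two or more consecutive positive integers is never a perfect power. In this paper, we replace consecutive integers by consecutive values of a polynomial $f\in\Z[X]$ and consider
\[
\Pi_f(x,k)=f(x+1)f(x+2)\cdots f(x+k),\qquad x\ge 0.
\]

The natural way to show that $\Pi_f(x,k)$ is not a power is to find a large prime which divides it exactly once. A large prime can fail to do so in two ways:
\begin{itemize}
\item \textbf{Repeated primes:} the square of $p$ may divide one factor. This already happens for $f(X)=X$, and it is the kind of event which the $abc$ inequality controls.
\item \textbf{Shared primes:} $p$ may divide two different factors. For linear $f$, this is impossible once $p$ is large compared with $k$. In higher degree, $f$ has several roots modulo $p$, and two of them may lie in $(x,x+k]$.
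\end{itemize}

\begin{remark}
Throughout, $x$ and $k$ are integers and $y=x+k$. Implied constants, and the meaning of ``large'', may depend on the polynomials and on parameters such as $C$, $\delta$ and $\ep$, but never on $x$ or $k$. We write $p\parallel A$ if $p\mid A$ and $p^2\nmid A$, and $\rad A$ for the product of the primes dividing $A$.
\end{remark}

\subsection{Powers in products of polynomial values}
For a fixed linear polynomial, long products are not powers by a theorem of Marsza{\l}ek (\cite{Mar85}). For non-linear polynomials, most work concerns the initial block $x=0$. Answering a question of Amdeberhan--Medina--Moll (\cite{AMM08}), Cilleruelo (\cite{Cil08}) proved the following:
\begin{thm}
The product $(1^2+1)(2^2+1)\cdots(k^2+1)$ is a square only for $k=3$.
\end{thm}
Further special polynomials, such as $X^3+1$, were treated later (see \cite{GuK10}). For a general irreducible $f$, Cilleruelo--Luca--Quir\'os--Shparlinski (\cite{CLQS10}) showed that the $k$ for which $\Pi_f(0,k)$ is a square are sparse. The $abc$ inequality gives finiteness results when $k$ is fixed (Granville, \cite{Gra98}) and when $f(X)=X$ (Shorey--Tijdeman, \cite{ShT16}). As far as we know, the problem of bounding $k$ for a general irreducible $f$ has remained open, even for squares and $x=0$.

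We solve this problem for all blocks and all exponents, using the following case of Vojta's inequality (\cite[Conjecture 2.3]{Voj98}).

\begin{thm}[Vojta's inequality, Theorem A from \cite{OAI26}]\label{thm:vojta}
Let $V$ be a smooth projective variety over $\Q$, let $D$ be a normal crossings divisor and $A$ a big divisor on $V$, and let $\ep>0$. Then there is a proper closed subset $Z\subset V$ such that
\[
h_{K_V+D}(P)\le N^{(1)}(D,P)+\ep h_A(P)+O(1)\qquad\text{for all }P\in (V\setminus Z)(\Q).
\]
Here $N^{(1)}(D,P)$ is the sum of $\log p$ over the primes $p$ modulo which $P$ lies on $D$, in a fixed model.
\end{thm}

\begin{remark}
The preprint \cite{OAI26} is very recent; see \cite{X26a} for another application. We quote its result without having verified the proof, and it is the only unrefereed result that we use. A reader who does not wish to rely on it should regard Theorems~\ref{thm:main}, \ref{thm:simple} and \ref{thm:shared}, and the two corollaries, as conditional on Vojta's conjecture. Theorem~\ref{thm:large} does not depend on it.
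\end{remark}

For a non-constant $f$, count its roots, with multiplicity, in each coset of $\Z$ in $\C$. Let $t(f)$ be the greatest common divisor of these counts. Our main result is the following:

\begin{thm}\label{thm:main}
Let $f\in\Z[X]$ be non-constant. There is a constant $k_0=k_0(f)$ with the following property. If $k\ge k_0$, $x\ge0$ and $\Pi_f(x,k)$ is a non-zero $\ell$-th power, then $\ell\mid t(f)$.

In particular, if $f$ is irreducible, then $\Pi_f(x,k)$ is not a non-zero perfect power for any $k\ge k_0$ and any $x\ge 0$.
\end{thm}

\begin{remark}
If $\ell\mid t(f)$, then the product telescopes modulo $\ell$-th powers, and there can be solutions of unbounded length. For $f=X(X+1)$, the product $\Pi_f(0,k)$ is a square whenever $k+1$ is. The condition $x\ge0$ cannot be dropped either, since $\prod_{|n|\le m}(n^2+1)$ is a square.
\end{remark}

Call a non-constant polynomial \emph{shift-free} if no two of its roots, listed with multiplicity, differ by an integer. Irreducible polynomials are shift-free, because conjugate numbers have the same trace. We deduce Theorem~\ref{thm:main} from the following stronger statement:

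\begin{thm}\label{thm:simple}
Let $f\in\Z[X]$ be shift-free. If $k$ is large, $x\ge0$ and $\Pi_f(x,k)\ne0$, then
\[
\sum_{p\,\parallel\,\Pi_f(x,k)}\log p\gg \frac{k\log y}{\log k}.
\]
If $f$ has an irrational root, then the sum is $\gg k\log y$.
\end{thm}

The second bound has the same order as $\log|\Pi_f(x,k)|$. We record two further consequences.

\begin{corollary}\label{cor:powerful}
Let $f$ be shift-free. There are only finitely many pairs $(x,k)$ with $x\ge0$ and $k\deg f\ge3$ for which $\Pi_f(x,k)$ is non-zero and powerful.
\end{corollary}

\begin{corollary}\label{cor:lcm}
Let $f$ be irreducible of degree $d\ge3$. There is a constant $c>0$ such that $\log\lcm(f(1),\dots,f(k))\ge(1+c)k\log k$ for all large $k$.
\end{corollary}

Sah (\cite{Sah20}) proved this with $1-o(1)$ in place of $1+c$. We do not reach the constant $d-1$ conjectured by Cilleruelo (\cite{Cil11}), because our method says nothing about shared primes of size $k^{1+o(1)}$.

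\subsection{Large and shared prime factors}
The difficult range in Theorem~\ref{thm:simple} is $x\le k^C$. There we need to know that large primes are rarely shared, and that there are many of them. The first fact is supplied by the following result.

\begin{thm}\label{thm:shared}
Let $L$ be a number field, $\alpha\in L\setminus\Q$ and $\beta\in L$. Let $C\ge1$, $0<\delta\le\frac13$ and $\ep>0$. For $0\le x\le k^C$, the number of pairs of integers $n,m\in(x,x+k]$ such that
\begin{itemize}
\item $(m-\beta)/(n-\alpha)\notin\Q$,
\item $n\equiv\alpha$ and $m\equiv\beta\pmod{\fp}$ for a prime ideal $\fp$ of $L$ above a prime $p\ge k^{1+\delta}$
\end{itemize}
is $O(k^{1-\delta+\ep})$.
\end{thm}

The trivial bound is $O(k)$, and $1-\delta$ is the exponent suggested by a random model. Bounding common divisors by Vojta's inequality on a blow-up is an idea of Silverman (\cite{Sil05}). Applying such statements to tuples of points goes back to Caporaso--Harris--Mazur (\cite{CHM97}), and McKinnon (\cite{McK11}) used Vojta's inequality to count rational points. We apply it to tuples which are collinear modulo an auxiliary prime, and then use polynomial partitioning.

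The second fact is a form of Chebyshev's problem on large prime factors.

\begin{thm}\label{thm:large}
Let $g\in\Z[X]$ be irreducible of degree $d\ge2$, and let $C\ge1$. There is a constant $\delta>0$ such that, for all large $k$ and all $0\le x\le k^C$, at least $\delta k$ of the numbers $g(x+1),\dots,g(x+k)$ have a prime factor $p\ge k^{1+\delta}$.
\end{thm}

For $x\ll k$, prime factors of size $k^{1+\delta}$ were found by Hooley (\cite{Hoo67}) for $X^2+1$ and by Heath-Brown (\cite{HB01}) for $X^3+2$. All degrees are treated in the recent preprint \cite{X26b}. We follow the method of Erd\H{o}s (\cite{Erd52}) and Heath-Brown, and we take from \cite{X26b} the choice of divisors made of one prime and many smaller primes. As we need uniformity in $x$, we give a complete proof.

\subsection{Outline of the paper}
In Section~\ref{sec:powers}, we derive Theorems~\ref{thm:main} and \ref{thm:simple} and the corollaries from Theorems~\ref{thm:shared} and \ref{thm:large}. Section~\ref{sec:shared} contains every use of Vojta's inequality, including the proof of Theorem~\ref{thm:shared}. Section~\ref{sec:large} proves Theorem~\ref{thm:large} and is independent of the rest of the paper.

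\section{The Erd\H{o}s--Selfridge theorem for polynomials}\label{sec:powers}

We first show how Theorem~\ref{thm:simple} implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the primitive irreducible factors of $f$ with positive leading coefficient, choose one, $g_i$, from each class under the translations $X\mapsto X+j$, $j\in\Z$. Then
\[
f(X)=c\prod_i\prod_j g_i(X+j)^{e_{ij}},\qquad c\in\Z.
\]
Put $e_i=\sum_je_{ij}$. Every non-empty product of distinct $g_i$ is shift-free, and $t(f)$ is the greatest common divisor of the $e_i$.

Suppose that $\Pi_f(x,k)\neq0$. The products of $g_i(n+j)$ and of $g_i(n)$ over $x<n\le y$ differ in $O(1)$ factors. Hence,
\[
\Pi_f(x,k)=c^k\,\frac{A}{B}\,\prod_i\Pi_{g_i}(x,k)^{e_i},
\]
where $A$ and $B$ are non-zero integers with $\log|cAB|\ll\log y$.

Assume that $\ell\nmid t(f)$, and let $g$ be the product of those $g_i$ for which $\ell\nmid e_i$. There are only finitely many possibilities for $g$. By Theorem~\ref{thm:simple}, once $k$ is large in terms of $f$, there is a prime $p\parallel\Pi_g(x,k)$ with $p\nmid cAB$. Then $v_p(\Pi_f(x,k))\equiv e_i\not\equiv0\pmod\ell$ for some $i$, so $\Pi_f(x,k)$ is not an $\ell$-th power.
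\end{proof}

Repeated primes are handled by the next two lemmas, which are proved in Section~\ref{sec:shared}. The first is a well-known consequence of the $abc$ inequality (see \cite{Gra98}).

\begin{lemma}\label{lem:radical}
Let $F\in\Z[X]$ be non-constant without repeated roots. For all large $n$,
\[
\log\frac{|F(n)|}{\rad F(n)}\le\frac65\log n .
\]
\end{lemma}

\begin{lemma}\label{lem:squares}
Let $f\in\Z[X]$ be non-constant without repeated roots, and let $C\ge1$. For $0\le x\le k^C$, there are $O(\sqrt k)$ integers $n\in(x,x+k]$ such that $p^2\mid f(n)$ for some prime $p>k$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:powerful}]
By Theorem~\ref{thm:simple}, $k$ is bounded. For fixed $k$, the polynomial $F(X)=\Pi_f(X,k)$ has degree at least $3$ and no repeated roots. If $F(x)$ is powerful, then $|F(x)|/\rad F(x)\ge|F(x)|^{1/2}$. For large $x$, this is $\gg x^{3/2}$, which contradicts Lemma~\ref{lem:radical}.
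\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lcm}]
By Sections 4 and 5 of \cite{Sah20}, there is a constant $D$ such that the primes $p>Dk$ contribute $(d-1)k\log k+O(k)$ to $\log|\Pi_f(0,k)|$, and each of them divides at most $d-1$ of the factors. Let $W$ be the contribution of those $p>Dk$ with $p\parallel\Pi_f(0,k)$. Theorem~\ref{thm:simple} gives $W\gg k\log k$, and
\[
\log\lcm(f(1),\dots,f(k))\ge W+\frac{(d-1)k\log k-W}{d-1}-O(k).
\]
Since $d\ge3$, the corollary follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}
Write $\Pi=\Pi_f(x,k)$, $d=\deg f$ and $W=\sum_{p\parallel\Pi}\log p$. The variables $n$ and $m$ run over the integers in $(x,y]$. We consider three cases, the first of which determines a constant $C=C(f)\ge2$.

\medskip
\noindent\textbf{Case 1: $y>k^C$.}
Here $x\ge y/2$, so $\log|f(n)|=d\log y+O(1)$. Apply Lemma~\ref{lem:radical} to $F(X)=\Pi_f(X,4)$ at $x,x+4,x+8,\dots$. This gives
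\[
\sum_n\log\rad f(n)\ge\Bigl\lfloor\frac k4\Bigr\rfloor\Bigl(\Bigl(4d-\frac65\Bigr)\log y-O(1)\Bigr)\ge\Bigl(d-\frac13\Bigr)k\log y .
\]
Let $N_p$ be the number of $n$ with $p\mid f(n)$, so that
\[
\sum_n\log\rad f(n)-\log\rad\Pi=\sum_{p\mid\Pi}(N_p-1)\log p .
\]
For $p\le k$, we have $N_p\ll k/p$, and these primes contribute $O(k\log k)$. For $p>k$, we have $N_p\le d$. If $N_p\ge2$, then $p$ divides the resultant of $f(X)$ and $f(X+j)$ for some $1\le j<k$. As $f$ is shift-free, these resultants are non-zero integers of size $k^{O(1)}$. Hence, such primes also contribute $O(k\log k)$. Therefore,
\[
W\ge2\log\rad\Pi-\log|\Pi|\ge\Bigl(d-\frac23\Bigr)k\log y-O(k\log k).
\]
The implied constant depends only on $f$. We fix $C$ so large that $W\ge\frac14k\log y$.

\medskip
\noindent\textbf{Case 2: $y\le k^C$ and $f$ has an irrational root.}
Let $L$ be the splitting field of $f$, and let $\alpha_0$ be an irrational root. Among the roots of the form $u\alpha_0+v$ with $u,v\in\Q$ and $u>0$, let $\alpha$ be one with the least $u$. Then every root of the form $u\alpha+v$ with $u,v\in\Q$ has $u\le0$ or $u\ge1$. Fix $0<\eta<\frac12$ such that $u(1-\eta)>1+\eta$ for each of the finitely many $u>1$ which occur here.

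Let $g$ be the irreducible factor of $f$ vanishing at $\alpha$. Apply Theorem~\ref{thm:large}, with $C+1$ in place of $C$, to the last $\lfloor\eta k\rfloor$ integers of the block. We obtain a constant $0<\delta\le\frac13$ and $\gg k$ integers $n\ge(1-\eta)y$ for which $g(n)$ has a prime factor $p_n\ge k^{1+\delta}$. Since $g$ is irreducible, there is a prime ideal $\fp_n$ of $L$ above $p_n$ with $n\equiv\alpha\pmod{\fp_n}$. By Lemma~\ref{lem:squares}, we have $p_n\parallel f(n)$ with $O(\sqrt k)$ exceptions.

Suppose that $p_n\mid f(m)$ for some $m\ne n$. Then $m\equiv\beta\pmod{\fp_n}$ for a root $\beta$ of $f$. We claim that $u=(m-\beta)/(n-\alpha)$ is irrational. If it is rational, then
\[
\beta=u\alpha+v\qquad\text{and}\qquad m=un+v,
\]
where the rationals $u,v$ are determined by $\beta$. Each possibility leads to a contradiction:
\begin{itemize}
\item If $u<0$, then $m<0$ for large $k$.
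\item If $u=0$, then $m=\beta$, and so $\Pi=0$.
\item If $u=1$, then $\beta-\alpha=m-n$ is a non-zero integer.
\item If $u>1$, then $m\ge(1+\eta)y-O(1)>y$.
\end{itemize}
This proves the claim. By Theorem~\ref{thm:shared}, applied to each root $\beta$, such an $m$ exists for only $O(k^{1-\delta/2})$ values of $n$.

For the remaining $\gg k$ values of $n$, the primes $p_n$ are distinct and $p_n\parallel\Pi$. Hence, $W\gg k\log k\gg k\log y$.

\medskip
\noindent\textbf{Case 3: $y\le k^C$ and all roots of $f$ are rational.}
We have to show that $W\gg k$. Write $f=c\prod_i(a_iX+b_i)$ with $\gcd(a_i,b_i)=1$ and $a_1\ge a_i>0$. There is a constant $C_1\ge1$ such that, if a prime $p>C_1k$ divides both $a_1n+b_1$ and $a_im+b_i$, then
\[
a_1a_i(n-m)+a_ib_1-a_1b_i=0 .
\]
Indeed, $p$ divides the left-hand side, which is $O(k)$. As $f$ is shift-free, this forces $i=1$ and $m=n$.

First, suppose that $y\ge Ak$, where $A\ge2$ is a constant. The logarithm of $\prod_n(a_1n+b_1)$ is at least $k\log y-O(k)$. The primes $p\le C_1k$ contribute at most
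\[
\sum_{p\le C_1k}\Bigl(\frac{k\log p}{p-1}+O(\log k)\Bigr)=k\log k+O(k)
\]
to it. By Lemma~\ref{lem:squares}, the larger primes which divide it more than once contribute $O(\sqrt k\log k)$. Thus, $W\ge k\log A-O(k)$ with an implied constant independent of $A$. We fix $A$ so that $W\ge k$.

Now suppose that $y<Ak$. Consider the primes $p=a_1n+b_1$ with $y-k/(4a_1)<n\le y$. By the prime number theorem in arithmetic progressions, their logarithms sum to $\gg k$. Each of them satisfies $p\ge(a_1-\frac14)y-O(1)$. Hence, a non-zero value $a_im+b_i$ divisible by $p$ must equal $p$, and it must have $a_i=a_1$. Then $b_i\equiv b_1\pmod{a_1}$, so $i=1$ and $m=n$. Therefore, $p\parallel\Pi$, and the proof is complete.\qed

\section{Repeated and shared prime factors}\label{sec:shared}

\subsection{Two consequences of Vojta's inequality}
For $\ba\in\Z^s$, put
\[
h(\ba)=\sum_{i=1}^s\log\max\{1,|a_i|\}.
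\]
Subvarieties of $\A^s$ are reduced modulo primes by means of fixed equations and inequations with integer coefficients.

\begin{lemma}\label{lem:vojta}
Let $\ep>0$.
\begin{enumerate}
\item[(a)] Let $F\in\Z[X_1,\dots,X_s]$ define a reduced simple normal crossings divisor in $\A^s_\Q$. There is a non-zero $G\in\Z[X_1,\dots,X_s]$ such that, if $\ba\in\Z^s$ and $G(\ba)\ne0$, then $F(\ba)\ne0$ and
\[
\log\frac{|F(\ba)|}{\rad F(\ba)}\le(1+\ep)h(\ba)+O(1).
\]
\item[(b)] Let $Y_0,\dots,Y_r\subset\A^s_\Q$ be smooth and locally closed, of pure codimensions $c_j\ge2$. There is a non-zero $G\in\Z[X_1,\dots,X_s]$ with the following property. If $\ba\in\Z^s$, $G(\ba)\neq0$, and $p_0,\dots,p_r$ are distinct primes such that $\ba$ lies on $Y_j$ modulo $p_j$, then
\[
\sum_j(c_j-1)\log p_j\le(1+\ep)h(\ba)+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline V=(\PP^1)^s$ and $H=\overline V\setminus\A^s$. Then $K_{\overline V}\sim-2H$ and $h_H(\ba)=h(\ba)$. Let $\varphi:V\to\overline V$ be a birational morphism from a smooth projective variety, and let $D\supset\varphi^{-1}(H)$ be a reduced simple normal crossings divisor. By the logarithmic ramification formula, the divisor
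\[
R=K_{V/\overline V}+D-\varphi^*H\sim K_V+D+\varphi^*H
\]
is effective. Its local Weil functions $\lambda_{R,v}$ are therefore bounded below, and are non-negative for almost all places $v$. Theorem~\ref{thm:vojta} with $A=\varphi^*H$ gives
\begin{equation}\label{eq:vojta}
\sum_p\lambda_{R,p}(\ba)\le N^{(1)}(D,\ba)+(1+\ep)h(\ba)+O(1)
\end{equation}
for $\ba$ outside a hypersurface $G=0$. We take this hypersurface to contain the images in $\A^s$ of $R$ and of the exceptional locus, so that $\ba$ lifts uniquely to $V$.

For (a), resolution of singularities lets us choose $\varphi$ to be an isomorphism over $\A^s$, with $D$ the union of $\varphi^{-1}(H)$ and the closure of $\{F=0\}$. Over $\A^s$, both $R$ and $D$ are defined by $F$. Since $\ba$ is integral, we have $\lambda_{R,p}(\ba)=v_p(F(\ba))\log p+O(1)$, with no error for almost all $p$. Also, $N^{(1)}(D,\ba)\le\log\rad F(\ba)+O(1)$. Now (a) follows from \eqref{eq:vojta}.

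For (b), let $U_j\subset\A^s$ be an open set in which $Y_j$ is closed. Choose a smooth projective $V_j$ with a birational morphism to $\overline V$ which is the blow-up of $Y_j$ over $U_j$. Take $V$ to dominate every $V_j$, with $D=\varphi^{-1}(H)$. Over $U_j$, the divisor $R=K_{V/\overline V}$ is at least the pull-back of $K_{V_j/\overline V}$, which is $c_j-1$ times the scheme-theoretic preimage of $Y_j$. This remains true on models over $\Z[1/M]$ for a suitable integer $M$. Hence, $\lambda_{R,p_j}(\ba)\ge(c_j-1)\log p_j$ whenever $p_j\nmid M$. As $\ba$ is integral, $N^{(1)}(D,\ba)=O(1)$, and (b) follows from \eqref{eq:vojta}.
\end{proof}

Lemma~\ref{lem:radical} is the case $s=1$ of part (a).

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
Fix an integer $r>6C+4$, and apply Lemma~\ref{lem:vojta}(a) with $\ep=\frac12$ to
\[
F(X_0,\dots,X_r)=\prod_{i=1}^rf(X_0+X_i).
\]
Consider a subinterval $(x_1,x_1+\sqrt k]$, where $x\le x_1\le x+k$ is an integer. Let $S$ be the set of $n$ in it such that $f(n)$ is non-zero and divisible by the square of a prime larger than $k$. It is enough to show that $|S|\le\deg G$ for large $k$.

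Choose an integer $x'\in[x_1-\deg G,x_1]$ for which $G(x',X_1,\dots,X_r)$ is not the zero polynomial. For $n_1,\dots,n_r\in S$, the point $\ba=(x',n_1-x',\dots,n_r-x')$ satisfies
\[
\frac{|F(\ba)|}{\rad F(\ba)}\ge\prod_i\frac{|f(n_i)|}{\rad f(n_i)}\ge k^r,
\qquad
\frac32h(\ba)\le\Bigl(\frac{3r}4+\frac{3C}2\Bigr)\log k+O(1).
\]
By the choice of $r$, we must have $G(\ba)=0$. Thus, a non-zero polynomial of degree at most $\deg G$ vanishes on $(S-x')^r$, and so $|S|\le\deg G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shared}}
By a \emph{curve of degree at most $E$}, we mean the zero set in $\R^2$ of a non-zero real polynomial of degree at most $E$. We use two standard results.

\begin{thm}[Bombieri--Pila, \cite{BP89}]\label{thm:bp}
An absolutely irreducible curve of degree $E\ge2$ has $O_{E,\ep}(k^{1/E+\ep})$ integer points in any square of side $k$.
\end{thm}

\begin{thm}[Theorem 4.1 from \cite{GK15} and Theorem A.2 from \cite{SoT12}]\label{thm:partition}
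Let $S\subset\R^2$ be finite and let $D\ge1$. There is a curve of degree at most $D$ such that each connected component of its complement, called a cell, contains at most $C_0|S|/D^2$ points of $S$. Any curve of degree at most $E$ meets at most $C_ED$ cells. Here $C_0\ge1$ is absolute and $C_E\ge1$ depends only on $E$.
\end{thm}

We may assume that $\ep<\delta$ and that $k$ is large. Put $Q=k^{1-\delta+\ep}$, so that $k^{2/3}\le Q\le k$.

Let $S$ be the set of pairs being counted. For each $P\in S$, choose a prime ideal $\fp(P)$ as in the theorem, lying above a prime $p(P)$. Since $p(P)>k$, the ideal $\fp(P)$ determines $P$. At the cost of a factor $[L:\Q]$ in $|S|$, we may therefore assume that the primes $p(P)$ are distinct. Our aim is to prove that $|S|\ll Q$.

\medskip
\noindent\textbf{Step 1: a curve contains few points of $S$.}
A line through two points of $S$ has an equation $aX+bY+c=0$ with integer coefficients of size $k^{O(1)}$. It does not pass through $(\alpha,\beta)$, because $\alpha$ and $(m-\beta)/(n-\alpha)$ are irrational. Hence, $a\alpha+b\beta+c$ is non-zero. It has bounded denominator and norm at most $k^{O(1)}$, and it is divisible by $\fp(P)$ for every $P\in S$ on the line. So every line contains $O(1)$ points of $S$.

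It follows that a curve of degree at most $E$ contains $O_E(k^{2/3})$ points of $S$. Indeed, factor its equation over $\C$. Real factors of degree at least $2$ are covered by Theorem~\ref{thm:bp}. A factor which is not proportional to a real polynomial has $O_E(1)$ real zeros, by B\'ezout's theorem.

\medskip
\noindent\textbf{Step 2: choosing an auxiliary prime.}
Suppose that distinct points $P,P'\in S$ are congruent modulo a prime $q\in[Q,2Q]$. Then $P'-P$ is $q$ times an integer vector of size at most $k/Q$. By Step 1, each $P$ has $O((k/Q)^2)$ such partners $P'$ in total. Each pair determines $q$, since $Q^2>k$. Hence, for some prime $q\in[Q,2Q]$, the number of congruent pairs is
\[
\ll|S|\,\frac{k^2\log k}{Q^3}\le|S|\,k^{-3\ep}\log k .
\]
Fix this $q$. After deleting at most half of $S$, we may assume that its points are distinct modulo $q$. For each line $\Lambda\subset\F_q^2$, let $S_\Lambda$ be the set of points of $S$ which reduce to a point of $\Lambda$.

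\medskip
\noindent\textbf{Step 3: each $S_\Lambda$ lies on a curve of bounded degree.}
Fix an integer $r$ with $r\ep/2\ge2C+4$. In $\A^{2r+1}$, with coordinates $X_0,U_1,V_1,\dots,U_r,V_r$, define the following subvarieties:
\begin{itemize}
\item For $1\le i\le r$, let $Y_i$ be the locus where $(X_0+U_i,X_0+V_i)$ is a Galois conjugate of $(\alpha,\beta)$. It is smooth of codimension $2$.
\item Let $Y_0$ be the locus where the points $(U_i,V_i)$ are collinear and the first two are distinct. It is isomorphic to $\A^{r-1}$ times the variety of pairs of distinct points of $\A^2$. So it is smooth of codimension $r-2$.
\end{itemize}
Apply Lemma~\ref{lem:vojta}(b) with $\ep/4$. The resulting polynomial $G$ does not depend on $x$, $k$ or $q$. Choose an integer $x'\in[x-\deg G,x]$ such that $G$ does not vanish identically on $X_0=x'$.

Let $P_i=(n_i,m_i)$, $1\le i\le r$, be distinct points of $S_\Lambda$, and put
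\[
\ba=(x',n_1-x',m_1-x',\dots,n_r-x',m_r-x').
\]
Then $\ba$ lies on $Y_0$ modulo $q$ and on $Y_i$ modulo $p(P_i)$, and these primes are distinct. Moreover,
\begin{align*}
(r-3)\log q+\sum_{i=1}^r\log p(P_i)&\ge(2r+r\ep-3)\log k,\\
\Bigl(1+\frac\ep4\Bigr)h(\ba)&\le\Bigl(2r+\frac{r\ep}2+2C\Bigr)\log k+O(1).
\end{align*}
By the choice of $r$, it follows that $G(\ba)=0$. Thus, there is a non-zero polynomial $G^*(P_1,\dots,P_r)$ of degree at most $\deg G$ which vanishes on all $r$-tuples of distinct points of $S_\Lambda$.

Put $E=\deg G+r$, and suppose that $S_\Lambda$ lies on no curve of degree at most $E$. We choose distinct points $P_1,P_2,\dots\in S_\Lambda$ one at a time, so that $G^*$ remains a non-zero polynomial after they are substituted. At each stage, the forbidden points are the zeros of one non-zero coefficient and the fewer than $r$ points already chosen. They lie on a curve of degree at most $E$, so a choice is always possible. After $r$ stages, we have $G^*(P_1,\dots,P_r)\ne0$, which is a contradiction.

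\medskip
\noindent\textbf{Step 4: counting pairs in a common cell.}
Apply Theorem~\ref{thm:partition} to $S$ with $D=4C_0C_E$. If half of $S$ lies on the partitioning curve, then $|S|\ll k^{2/3}\le Q$ by Step 1. Otherwise, the number $s$ of points of $S$ in the cells is at least $|S|/2$.

Let $s_\Lambda$ be the number of these points which belong to $S_\Lambda$. Each point of $\F_q^2$ lies on $q+1$ lines, and two distinct points lie on exactly one. Hence,
\[
\sum_\Lambda s_\Lambda=(q+1)s,\qquad\sum_\Lambda s_\Lambda^2\ge s^2 .
\]
By Step 3, the set $S_\Lambda$ meets at most $C_ED$ cells. By the Cauchy--Schwarz inequality, it contains at least $s_\Lambda^2/(C_ED)-s_\Lambda$ ordered pairs of distinct points lying in a common cell. Each such pair belongs to only one $\Lambda$, and there are at most $s\cdot C_0|S|/D^2$ of them altogether. Therefore,
\[
\frac{s^2}{C_ED}-(q+1)s\le\frac{2C_0s^2}{D^2}=\frac{s^2}{2C_ED}.
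\]
This gives $s\ll q\ll Q$, as required.\qed

\section{Large prime factors in a block}\label{sec:large}

\subsection{Reduction of Theorem~\ref{thm:large} to a divisor estimate}
In this section, $g$ and $C$ are fixed, $0\le x\le k^C$, and $n$ runs over the integers in $(x,x+k]$. Let $\rho(a)$ be the number of roots of $g$ modulo $a$. We use the classical facts that $\rho$ is multiplicative, that $\rho(p^j)\ll1$, that $\rho(p)\le d$ for large $p$, and that
\begin{equation}\label{eq:mertens}
\sum_{p\le w}\frac{\rho(p)\log p}{p}=\log w+O(1).
\end{equation}
Define $s(n)\ge0$ by letting $k^{s(n)}$ be the largest divisor of $g(n)$ composed of primes $p\le k$.

\begin{lemma}\label{lem:mean}
We have $\sum_ns(n)=k+O(k/\log k)$.
\end{lemma}
\begin{proof}
There are $k\rho(p^j)/p^j+O(1)$ values of $n$ with $p^j\mid g(n)$, and none unless $j\ll\log k/\log p$. Multiply by $\log p$, sum over $j$ and $p\le k$, and use \eqref{eq:mertens}. The error terms contribute $O(k)$.
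\end{proof}

\begin{lemma}\label{lem:atoms}
Let $0<\tau<1$, and let $I\subset[0,1-\tau]$ be an interval of length at most $\eta$. For large $k$,
\[
\#\{n:s(n)\in I\}\ll\frac k\tau\Bigl(\eta+\frac1{\log k}\Bigr),
\]
where the implied constant depends only on $g$.
\end{lemma}
\begin{proof}
Fix $a=k^{s(n)}\le k^{1-\tau}$. Then $n$ lies in one of $\rho(a)$ classes modulo $a$, and $g(n)$ has no prime factor $p\le k^{\tau/3}$ with $p\nmid a$. Since $k/a\ge k^\tau$, the upper bound sieve (Theorem 2.2 in \cite{HR74}) and \eqref{eq:mertens} show that the number of such $n$ is
\[
\ll\rho(a)\,\frac ka\prod_{\substack{p_0<p\le k^{\tau/3}\\p\nmid a}}\Bigl(1-\frac{\rho(p)}p\Bigr)
\ll\frac{k}{\tau\log k}\cdot\frac{\rho^*(a)}a ,
\]
where $p_0$ is a large constant and $\rho^*(a)=\rho(a)(a/\varphi(a))^d$. The function $\rho^*$ is non-negative, multiplicative and bounded on prime powers. By Theorem III.3.5 in \cite{Ten15},
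\[
\sum_{a\le A}\rho^*(a)\ll\frac A{\log A}\exp\Bigl(\sum_{p\le A}\frac{\rho^*(p)}p\Bigr)\ll A\qquad(A\ge2).
\]
The admissible $a$ lie in $O(1+\eta\log k)$ dyadic intervals, and the lemma follows.
\end{proof}

The main work is in the following proposition.

\begin{prop}\label{prop:surplus}
There is a constant $\kappa>0$ such that, for large $k$, we have $s(n)\ge1+\kappa$ for $\gg k$ values of $n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
After decreasing $\kappa$, we may assume that $\kappa<1$ and that Proposition~\ref{prop:surplus} gives at least $\kappa k$ values. Put $\tau=\kappa^2/3$ and $u=d\log y/\log k$. Suppose that the conclusion of the theorem fails for a small $\delta$ and a $k$ which is large in terms of $\delta$.

For all but $2\delta k$ values of $n$, we then have $n\ge y/\log k$, and every prime factor of $g(n)$ is less than $k^{1+\delta}$. For such $n$, we have $|g(n)|=k^{u+o(1)}$. If $g(n)$ has $j$ prime factors larger than $k$, counted with multiplicity, then
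\[
j=O(1)\qquad\text{and}\qquad s(n)=u-j+O(\delta).
\]
Here and below, the implied constants do not depend on $\delta$. Thus, these values $s(n)$ lie in $O(1)$ intervals of length $O(\delta)$. By Lemma~\ref{lem:atoms}, we have $s(n)\le1-\tau$ for only $O(\delta k/\tau)$ values of $n$. Consequently,
\[
\sum_ns(n)\ge(1-\tau)\bigl(k-O(\delta k/\tau)\bigr)+\kappa^2k\ge\Bigl(1+\frac{\kappa^2}3\Bigr)k
\]
if $\delta$ is small enough. This contradicts Lemma~\ref{lem:mean}.
\end{proof}

\subsection{A short exponential sum}
Write $e(\theta)=\exp(2\pi i\theta)$. We need a version of the $q$-analogue of van der Corput's method (compare Theorem 2 in \cite{HB01}) which allows a polynomial phase.

\begin{lemma}\label{lem:vdc}
Fix positive integers $d,r,J$. Let $z$ be large, let $T=\lfloor z^5\rfloor$, and let $q\in(z,z^2]$ be prime. Let $R\in\F_q(X)$ be non-zero, of degree at most $d$, and vanishing at infinity. Suppose that $\psi_0,\dots,\psi_r:\Z\to\C$ have modulus $1$, and that
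\begin{itemize}
\item $\psi_0(t)=e(R(t)/q)$ outside at most $d$ residue classes modulo $q$,
\item for $i\ge1$, the function $\psi_i$ has a period $q_i\le z^2$ which is not divisible by $q$.
\end{itemize}
Then, for every real polynomial $P$ of degree less than $J$,
\[
\sum_{0\le t<T}\psi_0(t)\psi_1(t)\cdots\psi_r(t)\,e(P(t))\ll_{d,r,J} Tz^{-1/2^{r+J+1}} .
\]
\end{lemma}
\begin{proof}
Let $F:\Z\to\C$ have modulus $1$, and let $1\le a\le z^2$. Averaging over the shifts $aj$ with $1\le j\le z$ and using the Cauchy--Schwarz inequality, we get
\[
\Bigl|\frac1T\sum_{0\le t<T}F(t)\Bigr|^2\ll\frac1z+\max_{1\le j<z}\Bigl|\frac1T\sum_{0\le t<T}F(t+aj)\overline{F(t)}\Bigr| .
\]
Apply this with $a=q_1,\dots,q_r$, and then $J$ times with $a=1$. The factors $\psi_1,\dots,\psi_r$ and $e(P)$ disappear. Outside $O(1)$ classes modulo $q$, what remains is $e(R^*(t)/q)$, where $R^*$ is obtained from $R$ by $r+J$ differences whose steps are non-zero modulo $q$.

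A non-zero rational function vanishing at infinity has a finite pole. If it is invariant under a non-zero translation in $\F_q$, then it has at least $q$ poles. All our functions have bounded degree, so by induction $R^*$ is non-zero and vanishes at infinity.

Weil's bound (see \cite{MM91}) states that the complete sum of $e(R^*(t)/q)$ is $O(\sqrt q)$ for a non-constant $R^*$ of bounded degree. Hence, the last average is $O(q^{-1/2}+q/T)=O(z^{-1/2})$. Taking $r+J$ square roots proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:surplus}}
We may assume that the leading coefficient $a_0$ of $g$ is positive. Let $\alpha$ be a root of $g$, and put $K=\Q(\alpha)$. Define
\[
m=11d^2,\qquad z=k^{1/(10d+m)},\qquad T=\lfloor z^5\rfloor .
\]
Fix an integer $J$ with $5J\ge2+C(10d+m)$, and put $\nu=2^{-(2m+J+1)}$. Finally, fix $0<\kappa\le\frac1{20}$ so small that
\[
H:=k^{3\kappa}\le z^{\nu/2}.
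\]

\medskip
\noindent\textbf{Step 1: the divisors.}
For each prime $q\in(z^{1+\kappa},z^{1+2\kappa}]$ with $\rho(q)>0$, choose a root $r_q$ of $g$ modulo $q$. Let $\mathcal B$ be the set of products of $m$ distinct such primes. For $b\in\mathcal B$, let $r_b$ be congruent to $r_q$ modulo each $q\mid b$.

Let $\mathcal P$ be the set of primes $p\in(z^{10d(1+\kappa)},z^{10d(1+2\kappa)}]$ which are norms of principal ideals of $\OO_K$. By Dirichlet's unit theorem, for each $p\in\mathcal P$ we can choose $\pi_p\in\OO_K$ with $|\Nm\pi_p|=p$ and with all conjugates of size $\asymp p^{1/d}$. Let $r_p\in[0,p)$ be the integer congruent to $\alpha$ modulo $\pi_p$. By \eqref{eq:mertens} and the prime ideal theorem for the principal class,
\begin{equation}\label{eq:mass}
\sum_{b\in\mathcal B}\frac1b\asymp1,\qquad\sum_{p\in\mathcal P}\frac1p\asymp1 .
\end{equation}
Let $r_{p,b}$ be congruent to $r_p$ modulo $p$ and to $r_b$ modulo $b$. All primes involved are at most $k$, and $k^{1+\kappa}<pb\le k^{1+2\kappa}$. So $n\equiv r_{p,b}\pmod{pb}$ implies that $s(n)\ge1+\kappa$.

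Fix a smooth function $w\ge0$ supported in $(0,1)$ with integral $1$, and put
\[
\mathcal N=\sum_{p\in\mathcal P}\sum_{b\in\mathcal B}\ \sum_{n\equiv r_{p,b}\ (\mathrm{mod}\ pb)}w\Bigl(\frac{n-x}k\Bigr).
\]
Each $n$ is counted $O(1)$ times, since $g(n)$ has $O(1)$ prime factors larger than $z$. It is therefore enough to prove that $\mathcal N\gg k$. By Poisson summation,
\[
\mathcal N=\sum_{h\in\Z}\mathcal N_h,\qquad
\mathcal N_h=\sum_{p,b}\frac k{pb}\,\widehat w\Bigl(\frac{hk}{pb}\Bigr)\,e\Bigl(\frac{h(r_{p,b}-x)}{pb}\Bigr).
\]
By \eqref{eq:mass}, we have $\mathcal N_0\gg k$. The terms with $|h|>H$ contribute $O(1)$, by the rapid decay of $\widehat w$. Hence, it suffices to show that
\begin{equation}\label{eq:goal}
\mathcal N_h\ll kz^{-\nu}\log z\qquad(0<|h|\le H).
\end{equation}

\medskip
\noindent\textbf{Step 2: splitting into segments.}
Partition $\OO_K$ into segments $\{\gamma+t:0\le t<T\}$, with $t$ an integer, and keep only those which contain some $\pi_p$. On such a segment, all conjugates of all elements have size $\asymp B$, where $B=|\Nm\gamma|^{1/d}$ and $z^{10}\ll B\ll z^{11}$. There are $O(B^d)$ elements of $\OO_K$ whose conjugates are all $O(B)$. Summing over dyadic ranges of $B$, we get
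\begin{equation}\label{eq:segments}
\sum_{\text{segments}}\frac T{|\Nm\gamma|}\ll\log z .
\end{equation}

Fix a segment, and put $N(X)=\pm\Nm(\gamma+X)\in\Z[X]$, with the sign chosen so that $N>0$ on $[0,T]$. Let $\mathcal T$ be the set of $t$ for which $\gamma+t$ is one of the $\pi_p$. For such $t$, we have $p=N(t)=N(0)(1+O(z^{-5}))$. Replacing $p$ by $N(0)$ in the weight $\frac k{pb}\widehat w(\frac{hk}{pb})$ changes it by $O(z^{-5}k/(pb))$. Doing this on every segment changes $\mathcal N_h$ by $O(kz^{-5})$. In view of \eqref{eq:segments}, the bound \eqref{eq:goal} follows once we show that
\begin{equation}\label{eq:sigma}
\Sigma:=\sum_{t\in\mathcal T}\Bigl|\sum_{b\in\mathcal B}c_b\,e\Bigl(\frac{h(r_{N(t),b}-x)}{N(t)b}\Bigr)\Bigr|\ll Tz^{-\nu}
\end{equation}
for all complex coefficients with $|c_b|\le1/b$.

\medskip
\noindent\textbf{Step 3: rewriting the phase.}
An algebraic integer of prime norm lies in no proper subfield of $K$, so $K=\Q(\gamma)$. Put $\Delta=a_0|\disc N|$. Since $a_0\alpha\in\OO_K$, we have $\Delta\alpha=U(-\gamma)$ for some $U\in\Z[X]$ of degree less than $d$. By Lagrange interpolation over the embeddings of $K$,
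\[
U(X)=\Delta\sum_\sigma\alpha^\sigma\prod_{\sigma'\ne\sigma}\frac{X+\gamma^{\sigma'}}{\gamma^{\sigma'}-\gamma^\sigma}.
\]
The denominators cancel against factors of $\Delta$. Therefore, $\Delta$ and the values $U(t)$ for $0\le t<T$ are $O(B^{d(d-1)})=O(z^{m-11d})$.

In particular, $\Delta$ has $O(1)$ prime factors larger than $z$. So the $b$ which are not coprime to $\Delta$ contribute $O(T/z)$ to $\Sigma$, and we discard them.

Let $t\in\mathcal T$ and $p=N(t)$. As $t\equiv-\gamma\pmod{\pi_p}$, we can write
\[
\Delta r_p=U(t)+pW_t,\qquad W_t\in\Z,\qquad W_t\ll z^{m-11d}.
\]
We may take $r_{p,b}=r_p+pj$, where
\[
j\equiv(r_b-r_p)p^{-1}\equiv(\Delta r_b-U(t))(\Delta N(t))^{-1}-W_t\Delta^{-1}\pmod b .
\]
In the numerator of a fraction, let a bar denote the inverse modulo the denominator. Using the identity $\overline\Delta/b+\overline b/\Delta\equiv1/(b\Delta)\pmod1$, we obtain
\begin{equation}\label{eq:phase}
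\frac{r_{p,b}}{pb}\equiv\frac{(\Delta r_b-U(t))\overline{\Delta N(t)}}{b}+\frac{W_t\overline b}{\Delta}+O(z^{-11d})\pmod1 .
\end{equation}
The error term contributes $O(T/z)$ to $\Sigma$. For $q\mid b$ and any integer $t$, define
\[
\psi_{b,q}(t)=e\Bigl(\frac{h(\Delta r_q-U(t))\overline{(b/q)\Delta N(t)}}{q}\Bigr)
\]
if $q\nmid N(t)$, and $\psi_{b,q}(t)=1$ otherwise. For $0\le t<T$, put
\[
\Phi_b(t)=e\Bigl(-\frac{hx}{bN(t)}\Bigr)\prod_{q\mid b}\psi_{b,q}(t).
\]

We have no control over the term $W_t\overline b/\Delta$ in \eqref{eq:phase}, but it depends on $b$ only through its class modulo $\Delta$. We remove it by treating each class separately, in the spirit of Duke--Friedlander--Iwaniec (\cite{DFI97}). By the Chinese remainder theorem and the triangle inequality,
\begin{equation}\label{eq:classes}
\Sigma\le\sum_{a\ (\mathrm{mod}\ \Delta)}\Sigma_a+O\Bigl(\frac Tz\Bigr),
\qquad
\Sigma_a=\sum_{0\le t<T}\Bigl|\sum_{b\equiv a\ (\mathrm{mod}\ \Delta)}c_b\Phi_b(t)\Bigr| .
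\end{equation}

\medskip
\noindent\textbf{Step 4: correlations.}
We claim that, for distinct $b,b'\in\mathcal B$ coprime to $\Delta$,
\begin{equation}\label{eq:corr}
\sum_{0\le t<T}\Phi_b(t)\overline{\Phi_{b'}(t)}\ll Tz^{-2\nu}.
\end{equation}
Both numbers have $m$ prime factors, so there is a prime $q\mid b$ with $q\nmid b'$. Note that $q\nmid h$, since $0<|h|<z$.

The polynomial $\Delta r_q-U(X)$ is non-zero modulo $q$. Otherwise, substituting $X=-\gamma$ would give $a_0(\alpha-r_q)\in q\OO_K$. As $d\ge2$, the prime $q$ would then divide the discriminant of $a_0\alpha$, which is impossible for large $z$. Since $\deg U<d$ and $N$ has leading coefficient $\pm1$, the function $\psi_{b,q}$ can serve as $\psi_0$ in Lemma~\ref{lem:vdc}. The other $2m-1$ periodic factors of $\Phi_b\overline{\Phi_{b'}}$ have prime periods which are at most $z^2$ and different from $q$.

The remaining factor is $e(\xi/N(t))$, where $|\xi|\le|h|x\le z^{1+C(10d+m)}$. The function $1/N$ is holomorphic and bounded on a disc of radius $\asymp B$ about the origin. On $[0,T]$, it therefore differs from its Taylor polynomial of degree $J-1$ by $O(z^{-5J})$. By the choice of $J$, we have $e(\xi/N(t))=e(P(t))+O(1/z)$ for a real polynomial $P$ of degree less than $J$. Now \eqref{eq:corr} follows from Lemma~\ref{lem:vdc} with $r=2m-1$.

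\medskip
\noindent\textbf{Step 5: conclusion.}
Let $\mu_a$ be the sum of $1/b$ over those $b\in\mathcal B$ with $b\equiv a\pmod\Delta$. Apply the Cauchy--Schwarz inequality to $\Sigma_a$. We use \eqref{eq:corr} for the off-diagonal terms and $b\ge z^m$ for the diagonal ones, and obtain
\[
\Sigma_a^2\ll T^2\bigl(z^{-2\nu}\mu_a^2+z^{-m}\mu_a\bigr).
\]
By \eqref{eq:mass}, we have $\sum_a\mu_a\ll1$, and hence $\sum_a\mu_a^{1/2}\ll\Delta^{1/2}$. Since $\Delta\ll z^{m-11d}$, the bound \eqref{eq:classes} gives
\[
\Sigma\ll T\bigl(z^{-\nu}+(\Delta z^{-m})^{1/2}+z^{-1}\bigr)\ll Tz^{-\nu}.
\]
This is \eqref{eq:sigma}, so Proposition~\ref{prop:surplus} and Theorem~\ref{thm:large} are proved.\qed

\begin{thebibliography}{CLQS10}

\bibitem[AMM08]{AMM08} T. Amdeberhan, L. A. Medina and V. H. Moll, \emph{Arithmetical properties of a sequence arising from an arctangent sum}, J. Number Theory 128 (2008).

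\bibitem[BP89]{BP89} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem[CHM97]{CHM97} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Cil08]{Cil08} J. Cilleruelo, \emph{Squares in $(1^2+1)\cdots(n^2+1)$}, J. Number Theory 128 (2008).

\bibitem[Cil11]{Cil11} J. Cilleruelo, \emph{The least common multiple of a quadratic sequence}, Compos. Math. 147 (2011).

\bibitem[CLQS10]{CLQS10} J. Cilleruelo, F. Luca, A. Quir\'os and I. E. Shparlinski, \emph{On squares in polynomial products}, Monatsh. Math. 159 (2010).

\bibitem[DFI97]{DFI97} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bilinear forms with Kloosterman fractions}, Invent. Math. 128 (1997).

\bibitem[Erd52]{Erd52} P. Erd\H{o}s, \emph{On the greatest prime factor of $\prod_{k=1}^xf(k)$}, J. London Math. Soc. 27 (1952).

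\bibitem[ES75]{ES75} P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. 19 (1975).

\bibitem[Gra98]{Gra98} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Int. Math. Res. Not. (1998).

\bibitem[GuK10]{GuK10} E. G\"urel and A. U. \"O. Ki\c{s}isel, \emph{A note on the products $(1^\mu+1)(2^\mu+1)\cdots(n^\mu+1)$}, J. Number Theory 130 (2010).

\bibitem[GK15]{GK15} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015).

\bibitem[HR74]{HR74} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem[HB01]{HB01} D. R. Heath-Brown, \emph{The largest prime factor of $X^3+2$}, Proc. London Math. Soc. 82 (2001).

\bibitem[Hoo67]{Hoo67} C. Hooley, \emph{On the greatest prime factor of a quadratic polynomial}, Acta Math. 117 (1967).

\bibitem[Mar85]{Mar85} R. Marsza{\l}ek, \emph{On the product of consecutive elements of an arithmetic progression}, Monatsh. Math. 100 (1985).

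\bibitem[McK11]{McK11} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for $K3$ surfaces}, Bull. London Math. Soc. 43 (2011).

\bibitem[MM91]{MM91} C. J. Moreno and O. Moreno, \emph{Exponential sums and Goppa codes: I}, Proc. Amer. Math. Soc. 111 (1991).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem[Sah20]{Sah20} A. Sah, \emph{An improved bound on the least common multiple of polynomial sequences}, J. Th\'eor. Nombres Bordeaux 32 (2020), arXiv:1911.00168.

\bibitem[ShT16]{ShT16} T. N. Shorey and R. Tijdeman, \emph{Arithmetic properties of blocks of consecutive integers}, in: From Arithmetic to Zeta-Functions, Springer, 2016.

\bibitem[Sil05]{Sil05} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).

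\bibitem[SoT12]{SoT12} J. Solymosi and T. Tao, \emph{An incidence theorem in higher dimensions}, Discrete Comput. Geom. 48 (2012).

\bibitem[Ten15]{Ten15} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem[Voj98]{Voj98} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. (1998), no. 21, 1103--1116.

\bibitem[X26a]{X26a} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, preprint, arXiv:2612.21341.

\bibitem[X26b]{X26b} \emph{Explicit bounds for large prime factors of values of irreducible polynomials}, preprint, arXiv:2612.42998.

\end{thebibliography}
\end{document}
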